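\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\one}{\mathbf 1}

\title{A short proof for the third moment of primes in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write
\[ E_x(q,a):=\sum_{\substack{p\leq x\\ p\equiv a(q)}}\log p-\frac{x}{\phi(q)},\qquad M(Q):=\sum_{q\leq Q}\phi(q)\sideset{}{'}\sum_{a=1}^qE_x(q,a)^3. \]
We give a short proof that $M(Q)\sim 3\pi^{-2}Q^2x(\log x)^2$ when $Q\leq x$ is within a fixed power of $\log x$ of $x$. Parry's bound $M(Q)\ll Q^3(x/Q)^{7/5}+x^3/(\log x)^A$ follows for $Q\ll x/(\log x)^5$. That bound was stated for $Q\leq x/(\log x)^2$, but the asymptotic formula shows that the exponent $5$ cannot be lowered.
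\end{abstract}

\section{Introduction}

For $(a,q)=1$ put
\[ E_x(q,a):=\sum_{\substack{p\leq x\\ p\equiv a(q)}}\log p-\frac{x}{\phi(q)},\qquad\text{and let}\qquad M(Q):=\sum_{q\leq Q}\phi(q)\sideset{}{'}\sum_{a=1}^qE_x(q,a)^3, \]
the dash restricting to reduced residues. Hooley \cite{hooley} found cancellation in this third moment, proving that
\[ M(Q)=o\left((Qx\log x)^{3/2}\right)+\mathcal O\left(\frac{x^3}{(\log x)^A}\right)\qquad\text{for }Q=o(x/\log x). \]
Building on Hooley's argument, Parry \cite{parry1} stated the power-saving bound
\begin{equation}\label{parry}
M(Q)\ll_A Q^3\left(\frac xQ\right)^{7/5}+\frac{x^3}{(\log x)^A}
\end{equation}
for $Q\leq x/(\log x)^2$ and all $A>0$. In \cite{parry2}, with a further analysis of $L$-functions, he replaced $7/5$ by $1+\epsilon$. We prove the following by a much shorter argument.

\begin{theorem}
Let $A,\epsilon>0$. For $x\geq3$ and $1\leq Q\leq x$,
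\[ M(Q)=\frac{3}{\pi^2}Q^2x(\log x)^2+\mathcal O_{A,\epsilon}\left(Q^2x(\log x)^{1+\epsilon}+\frac{x^3}{(\log x)^A}\right). \]
\end{theorem}

This gives \eqref{parry} wherever it is true. It also shows that \emph{the range stated in \cite{parry1} is slightly too long}, so that the statement there cannot be proved without a correction.

\begin{corollary}
The bound \eqref{parry} holds for $Q\ll x/(\log x)^5$, and it holds for all $Q\leq x$ once $Q^2x(\log x)^2$ is added to its right side. Without that term it is false when $A=9$ and $1\leq x/Q=o((\log x)^5)$, in particular at $Q=x/(\log x)^2$.
\end{corollary}

\begin{proof}
The ratio of $Q^2x(\log x)^2$ to $Q^3(x/Q)^{7/5}$ is $\left(Q(\log x)^5/x\right)^{2/5}$, so the first sentence follows from the theorem. In the last range this ratio tends to infinity and $Q^2x(\log x)^2\gg x^3/(\log x)^8$. The main term of the theorem then dominates both its error terms and the right side of \eqref{parry}.
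\end{proof}

In the same way, the bound of \cite{parry2} holds precisely for $Q\ll x/(\log x)^{2/\epsilon}$. The discrepancy is easy to locate. The formula for $J_1(Q)$ just before Lemma 1 of \cite{parry1} has an error $\mathcal O(xQ(\log x)^2)$, which is afterwards absorbed into $\mathcal O(Q^2(x/Q)^{7/5})$, and this needs $x/Q\gg(\log x)^5$. The lost term is the diagonal $p_1=p_2=p_3$. We claim no novelty for that term, which as far as we recall already appears in \cite{hooley} for $Q$ very near $x$.

For primes in short intervals the corresponding question is open, but Montgomery and Soundararajan \cite{montsound} reduce it conditionally to a sum $R_3(h)$ of singular series. Kuperberg \cite{kuperberg} showed that $R_3(h)\ll h(\log h)^5$, Bloom and Kuperberg \cite{bloomkuperberg} treated all odd moments, and de la Bret\`eche \cite{breteche} found an asymptotic formula for $R_3(h)$. Leung \cite{leung} has conditional results for progressions to a single modulus.

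Here is why the proof is short. In \cite{hooley} and \cite{parry1} the cube is expanded into pieces of size about $x^3$. Each must be evaluated very precisely, through singular series, Euler products and contour integrals, before they are seen to cancel. We instead subtract the mean from each summand before cubing, so these pieces never appear. Away from the diagonal we may then replace the primes by a trigonometric polynomial whose frequencies are fractions with denominators at most $R=(\log x)^{\mathcal O(1)}$. What remains is a sum over three fractions adding to zero, and it can be estimated in absolute value. The divisor bound is enough for this, since a loss of $R^\epsilon$ is only a small power of $\log x$. The diagonal is the only sum that we evaluate.

The individual ingredients have precedents. Writing $p'-p=lq$ with $l$ small and then using the circle method is Hooley's idea \cite{hooley}. Subtracting the mean first follows \cite{montsound} and \cite{leung}. The trigonometric polynomial is the one used by Vaughan \cite{vaughan2}, who studied the third moment with $x/\phi(q)$ replaced by a main term built from it, and we substitute it by a transference argument of the kind familiar from \cite{green}. The count of fractions in \S\ref{secfractions} is a form of the remark closing \S2.1 of \cite{bloomkuperberg}, where an earlier bound of this type is credited to Blomer and Br\"udern. We assume no result from any of these papers. Beyond the prime number theorem and elementary estimates we use only the three classical results \eqref{bdh}, \eqref{sw} and \eqref{vin}.

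Section 2 extracts the diagonal and states Lemma \ref{off}, which bounds everything else. Section 3 proves that lemma.

\section{Proof of theorem, subject to Lemma \ref{off}}

We may take $x$ large. Implied constants may depend on $A$ and $\epsilon$, and $\epsilon$ may change from line to line. Put
\[ L:=\log x,\qquad P:=x/L^{A+2},\qquad R:=L^{6A+48}. \]
Let $\vartheta(n)=\log n$ if $n$ is a prime $\leq x$, and $\vartheta(n)=0$ otherwise.

The Barban--Davenport--Halberstam theorem \cite[Chapter 29]{davenport} states\footnote{The statement there includes higher prime powers. By the divisor bound their own mean square is $\mathcal O(Yx^{1/2}L+x^{1+\epsilon})$, so they may be removed.} that
\begin{equation}\label{bdh}
\sum_{q\leq Y}\sideset{}{'}\sum_{a=1}^qE_x(q,a)^2\ll YxL\qquad\text{for }P\leq Y\leq x.
\end{equation}
Trivially $E_x(q,a)\ll xL/q$ for $q\leq x$, so the moduli $q\leq P$ contribute $\ll xL\cdot PxL=x^3/L^A$ to $M(Q)$. This proves the theorem for $Q\leq P$, and from now on $P<q\leq Q\leq x$.

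The mean of $\vartheta$ on a reduced class should be $q/\phi(q)=\sum_{s|q}\mu(s)^2/\phi(s)$. We use the truncation
\[ u_q:=\sum_{\substack{s|q\\ s\leq R}}\frac{\mu(s)^2}{\phi(s)}\ll\log R\ll L^\epsilon, \]
whose error $\delta_q:=q/\phi(q)-u_q$ satisfies $0\leq\delta_q\ll L$ and
\[ \sum_{q\leq x}\frac{\delta_q}{q}\ll L\sum_{s>R}\frac1{s\phi(s)}\ll\frac LR. \]
Define
\[ F(q,a):=\sum_{\substack{n\leq x\\ n\equiv a(q)}}\big(\vartheta(n)-u_q\big)=E_x(q,a)+\frac{\delta_qx}{q}+\mathcal O(u_q). \]
Since $F(q,a)\ll xL/q$, removing the last two terms one at a time gives
\[ F(q,a)^3-E_x(q,a)^3\ll\delta_qL^2(x/q)^3+u_qE_x(q,a)^2+u_q^3. \]
Hence, by \eqref{bdh} again,
\begin{equation}\label{centred}
M(Q)=\sum_{P<q\leq Q}\phi(q)\sideset{}{'}\sum_{a=1}^qF(q,a)^3+\mathcal O\left(Q^2xL^{1+\epsilon}+\frac{x^3}{L^A}\right).
\end{equation}

A star on a sum will mean that its variables are \emph{distinct} integers in $[1,x]$, coprime to $q$ and congruent to each other modulo $q$. For a function $f$ let
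\begin{align*}
S_1(f)&:=\sum_{P<q\leq Q}\phi(q)\sideset{}{^*}\sum_{n}\big(f(n)-u_q\big)^3,\\
S_2(f)&:=\sum_{P<q\leq Q}\phi(q)\sideset{}{^*}\sum_{n_1,n_2}\Big(f(n_1)(\log n_1-2u_q)+u_q^2\Big)\big(f(n_2)-u_q\big),\\
S_3(f)&:=\sum_{P<q\leq Q}\phi(q)\sideset{}{^*}\sum_{n_1,n_2,n_3}\big(f(n_1)-u_q\big)\big(f(n_2)-u_q\big)\big(f(n_3)-u_q\big).
\end{align*}
As $\vartheta(n)^2=\vartheta(n)\log n$, the first bracket in $S_2(\vartheta)$ is $(\vartheta(n_1)-u_q)^2$. Expanding the cube therefore shows that the sum in \eqref{centred} equals
\[ S_1(\vartheta)+3S_2(\vartheta)+S_3(\vartheta). \]

By the prime number theorem the inner sum in $S_1(\vartheta)$ is
\[ \sum_{\substack{p\leq x\\ p\nmid q}}(\log p)^3+\mathcal O\left(xL^{1+\epsilon}\right)=xL^2+\mathcal O\left(xL^{1+\epsilon}\right). \]
Since $\sum_{P<q\leq Q}\phi(q)=3Q^2/\pi^2+\mathcal O(P^2+QL)$, we obtain
\[ S_1(\vartheta)=\frac3{\pi^2}Q^2xL^2+\mathcal O\left(Q^2xL^{1+\epsilon}+\frac{x^3}{L^A}\right). \]
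The theorem is now a consequence of the following lemma.

\begin{lemma}\label{off}
For $P<Q\leq x$,
\[ S_2(\vartheta)\ll Q^2xL^{1+\epsilon}+\frac{x^3}{L^A}\qquad\text{and}\qquad S_3(\vartheta)\ll Q^2xL^{\epsilon}+\frac{x^3}{L^A}. \]
\end{lemma}

\section{Proof of Lemma \ref{off}}

Write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\mathbb Z$, $\tau$ for the divisor function and $\one$ for the indicator function of $[1,x]$. For finitely supported $f$ on $\mathbb Z$ let $\widehat f(\alpha)=\sum_nf(n)e(n\alpha)$, with norms taken over $\mathbb R/\mathbb Z$. A \emph{fraction} is an element of $\mathbb Q/\mathbb Z$, and the reduced denominators of fractions $\rho,\rho',\rho_i$ are always called $r,r',r_i$. With $c_r$ denoting Ramanujan's sum, Vaughan's approximation to $\vartheta$ is
\[ \nu(n):=\one(n)\sum_{r\leq R}\frac{\mu(r)}{\phi(r)}c_r(n)=\one(n)\sum_{\rho:\ r\leq R}\frac{\mu(r)}{\phi(r)}e(-n\rho). \]
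We first show that
\begin{equation}\label{approx}
\|\widehat\vartheta-\widehat\nu\|_\infty\ll xL^4R^{-1/2}
\end{equation}
and deduce that
\begin{equation}\label{swap}
S_j(\vartheta)=S_j(\nu)+\mathcal O\left(x^3/L^A\right)\qquad(j=2,3).
\end{equation}
We then show that
\begin{equation}\label{fractions}
\sum_{\substack{\rho_1+\rho_2+\rho_3=0\\ 1<r_1,r_2,r_3\leq R}}\frac{1}{r_1r_2r_3\|\rho_1\|\|\rho_2\|}\ll R^\epsilon
\end{equation}
and deduce that
\begin{equation}\label{model}
S_2(\nu)\ll Q^2xL^{1+\epsilon},\qquad S_3(\nu)\ll Q^2xL^\epsilon.
\end{equation}
Together \eqref{swap} and \eqref{model} give the lemma.

\subsection{Proof of \eqref{approx}}

We quote the two estimates behind the three primes theorem \cite[Lemma 3.1 and Theorem 3.1]{vaughanbook}. The first, a consequence of the Siegel--Walfisz theorem, is
\begin{equation}\label{sw}
\widehat\vartheta(\alpha)=\frac{\mu(r)}{\phi(r)}\widehat\one(\alpha-\rho)+\mathcal O\left(\frac xR\right)\qquad\text{if }r\leq R,\ \|\alpha-\rho\|\leq\frac Rx.
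\end{equation}
The second is Vinogradov's bound
\begin{equation}\label{vin}
\widehat\vartheta(\alpha)\ll L^4\left(xr^{-1/2}+x^{4/5}+(xr)^{1/2}\right)\qquad\text{if }r\leq x,\ \|\alpha-\rho\|\leq\frac1{r^{2}}.
\end{equation}

Given $\alpha$, let $\rho$ be a nearest fraction with $r\leq R$. There are at most $R^2$ other such fractions, each at distance at least $1/(2R^2)$ from $\alpha$. Since $\widehat\one(\beta)\ll1/\|\beta\|$,
\[ \widehat\nu(\alpha)=\frac{\mu(r)}{\phi(r)}\widehat\one(\alpha-\rho)+\mathcal O(R^4). \]
If $\|\alpha-\rho\|\leq R/x$ we are done by \eqref{sw}. Otherwise $\widehat\nu(\alpha)\ll x/R$. In that case Dirichlet's theorem gives a fraction $\rho'$ with $r'\leq x/R$ and $\|\alpha-\rho'\|\leq R/(r'x)$. It is nearer to $\alpha$ than $\rho$ is, so $r'>R$, and \eqref{vin} gives $\widehat\vartheta(\alpha)\ll xL^4R^{-1/2}$.

\subsection{Proof of \eqref{swap}}

We begin with two general inequalities. If $w,f_1,f_2,f_3$ are finitely supported and $k,l$ are non-zero integers, possibly equal, then
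\begin{equation}\label{count}
\Big|\sum_{q,n}w(q)f_1(n)f_2(n+kq)f_3(n+lq)\Big|\leq\|\widehat w\|_1\|\widehat{f_1}\|_\infty\|\widehat{f_2}\|_2\|\widehat{f_3}\|_2.
\end{equation}
Indeed, by Fourier inversion the sum is
\[ \int_0^1\!\!\int_0^1\widehat w(k\beta+l\gamma)\widehat{f_1}(\beta+\gamma)\widehat{f_2}(-\beta)\widehat{f_3}(-\gamma)\,d\beta\,d\gamma. \]
Take out $\|\widehat{f_1}\|_\infty$ and apply Cauchy--Schwarz with the weight $|\widehat w(k\beta+l\gamma)|$, whose integral in either variable is $\|\widehat w\|_1$.

Next, suppose $w$ is supported on the multiples of $m$ in a subinterval of $[1,x]$, and is monotonic on them with $0\leq w\leq W$. Partial summation gives $\widehat w(\alpha)\ll W\min(x,1/\|m\alpha\|)$, so
\begin{equation}\label{lone}
\|\widehat w\|_1\ll WL.
\end{equation}

Now put $g=\vartheta-\nu$. Multiply out the brackets in $S_j(\vartheta)$ and replace $\vartheta$ by $\nu$ one factor at a time. After relabelling the variables, $S_j(\vartheta)-S_j(\nu)$ becomes a sum of $\mathcal O(1)$ terms
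\begin{equation}\label{piece}
\pm\sum_{P<q\leq Q}\phi(q)u_q^h\sideset{}{^*}\sum_{n_1,\dots,n_j}f_1(n_1)\cdots f_j(n_j),
\end{equation}
where $h\in\{0,1,2\}$, $f_1\in\{g,\,g\log\}$, and the other functions lie in $\{\one,\vartheta,\nu,\vartheta\log,\nu\log\}$.

For $j=3$ write $(n_1,n_2,n_3)=(n,n+kq,n+lq)$. For $j=2$ do the same with $l=k$ and $f_3=\one$. As the variables in \eqref{piece} are distinct we have $0<|k|,|l|\leq x/P$, so there are $\mathcal O(L^{2A+4})$ pairs $(k,l)$. Detecting $(n,q)=1$ with the M\"obius function, each pair contributes
\begin{equation}\label{mobius}
\pm\sum_{d\leq x}\mu(d)\sum_{q,n}w_d(q)f_{1,d}(n)f_{2,d}(n+kq)f_{3,d}(n+lq).
\end{equation}
Here $f_{i,d}$ is $f_i$ restricted to the multiples of $d$, and $w_d(q)$ is $\phi(q)u_q^h$ restricted to the multiples of $d$ in $(P,Q]$. We bound the norms needed for \eqref{count}.

\begin{itemize}
\item Insert $\phi(q)=q\sum_{t|q}\mu(t)/t$ and the definition of $u_q$. This writes $w_d$ as a combination of functions equal to $q$ on the multiples of some $m$ in $(P,Q]$ and zero elsewhere. The absolute values of the coefficients sum to $\ll L(\log R)^2\ll L^2$, so \eqref{lone} gives $\|\widehat{w_d}\|_1\ll xL^3$.

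\item We have $\widehat{f_{1,d}}(\alpha)=d^{-1}\sum_{c=1}^d\widehat{f_1}(\alpha+c/d)$ and $\|\widehat{g\log}\|_\infty\leq\|\widehat g\|_\infty\|\widehat{\one\log}\|_1$. So \eqref{approx} and \eqref{lone} give $\|\widehat{f_{1,d}}\|_\infty\ll xL^6R^{-1/2}$.

\item For squarefree $r$ we have $|c_r(n)|=\phi((r,n))$, whence $|\nu(n)|\leq\tau(n)\sum_{s\leq R}1/\phi(s)$. Thus $f_2(n),f_3(n)\ll\tau(n)L^2$, and by Parseval's identity
\[ \sum_{d\leq x}\|\widehat{f_{2,d}}\|_2\|\widehat{f_{3,d}}\|_2\ll L^4\sum_{d\leq x}\sum_{\substack{n\leq x\\ d|n}}\tau(n)^2=L^4\sum_{n\leq x}\tau(n)^3\ll xL^{11}. \]
\end{itemize}

Hence \eqref{mobius} is $\ll x^3L^{20}R^{-1/2}$, and \eqref{piece} is $\ll x^3L^{2A+24}R^{-1/2}=x^3/L^A$.

\subsection{Proof of \eqref{fractions}}\label{secfractions}

For $i=1,2$ write $\rho_i=b_i/r_i$ with $(b_i,r_i)=1$ and $0<|b_i|\leq r_i/2$. The summand is then $1/(|b_1b_2|r_3)$, and the sum of this over all $b_1,b_2,r_3$ is $\ll(\log R)^3$. So it suffices to show that, given $b_1,b_2,r_3$, there are $\mathcal O(R^\epsilon)$ possible pairs $(r_1,r_2)$.

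Write $r_1=ds_1$ and $r_2=ds_2$ with $(s_1,s_2)=1$. Then
\[ -\rho_3=\frac{N}{ds_1s_2},\qquad\text{where }N:=b_1s_2+b_2s_1. \]
Thus $ds_1s_2$ divides $Nr_3$, and $N\neq0$ because $\rho_3\neq0$. As $N$ is coprime to $s_1s_2$, we get $s_1s_2|r_3$, which leaves $\mathcal O(R^\epsilon)$ choices for $s_1,s_2$. These determine $N$. Finally $d$ divides the positive integer $|N|r_3\leq R^3$, which leaves $\mathcal O(R^\epsilon)$ choices for $d$.

\subsection{Proof of \eqref{model}}

Fix $q\in(P,Q]$. It is enough to show that the starred sums in $S_2(\nu)$ and $S_3(\nu)$ are $\ll xL^{1+\epsilon}$ and $\ll xL^\epsilon$ respectively.

Let $n\leq x$ be coprime to $q$. Factor each squarefree modulus in the definition of $\nu$ as $rs$, with $(r,q)=1$ and $s|q$. Then $c_{rs}(n)=\mu(s)c_r(n)$, so
\[ \nu(n)=\sum_{\substack{r\leq R\\ (r,q)=1}}\lambda_rc_r(n),\qquad\text{where }\lambda_r:=\frac{\mu(r)}{\phi(r)}\sum_{\substack{s|q\\ s\leq R/r}}\frac{\mu(s)^2}{\phi(s)}\ll\frac{L^\epsilon}{r}. \]
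The term $r=1$ is exactly $u_q$. Therefore
\begin{equation}\label{expand}
\nu(n)-u_q=\sum_{\rho\in\mathcal F}\lambda_re(n\rho),\qquad\mathcal F:=\{\rho:\ 1<r\leq R,\ (r,q)=1\}.
\end{equation}
Note that $\rho\mapsto q\rho$ permutes $\mathcal F$ and preserves denominators.

Write the first bracket in $S_2(\nu)$ as
\[ \big(\nu(n_1)-u_q\big)(\log n_1-2u_q)+u_q(\log n_1-u_q), \]
and regard its last term as having frequency $\rho_1=0$. On inserting \eqref{expand}, the starred sum in $S_j(\nu)$ becomes a combination of $\mathcal O(R^6)$ sums
\begin{equation}\label{kernel}
\sideset{}{^*}\sum_{n_1,\dots,n_j}e(n_1\rho_1+\dots+n_j\rho_j)
\end{equation}
with coefficients $\mathcal O(L^\epsilon)$, and possibly with an extra weight $\log n_1$ when $j=2$.

Suppose first that $\sigma:=\rho_1+\dots+\rho_j\neq0$. The denominator of $\sigma$ is at most $R^3$ and coprime to $q$, so $\|d\sigma\|\geq R^{-3}$ for every $d|q$. Hence for any interval $I$
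\[ \sum_{\substack{n\in I\\ (n,q)=1}}e(n\sigma)=\sum_{d|q}\mu(d)\sum_{dm\in I}e(md\sigma)\ll\tau(q)R^3. \]
Apply this to $n_1$ after fixing the differences $n_i-n_1$ in $\mathcal O(L^{2A+4})$ ways, removing any weight $\log n_1$ by partial summation. All the terms with $\sigma\neq0$ then contribute $\ll\tau(q)L^{\mathcal O(1)}\ll x$. They include every term with $\rho_1=0$.

For the terms with $\sigma=0$ we work in one reduced class $a$ modulo $q$ at a time, using the geometric sum
\[ G(\rho):=\sum_{\substack{n\leq x\\ n\equiv a(q)}}e(n\rho)\ll\min\left(\frac xq,\frac1{\|q\rho\|}\right). \]

When $j=2$ we have $\rho_2=-\rho_1=\rho\in\mathcal F$. For each $n_1$ the sum over $n_2\neq n_1$ is $G(\rho)+\mathcal O(1)\ll1/\|q\rho\|$. So these terms contribute
\[ \ll xL^{1+\epsilon}\sum_{\rho\in\mathcal F}\frac1{r^2\|q\rho\|}\ll xL^{1+\epsilon}\sum_{r\leq R}\sum_{b\leq r}\frac1{rb}\ll xL^{1+2\epsilon}. \]

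When $j=3$, inclusion--exclusion and $\rho_1+\rho_2+\rho_3=0$ show that the class $a$ contributes to \eqref{kernel} exactly
\[ G(\rho_1)G(\rho_2)G(\rho_3)-\sum_{i=1}^3|G(\rho_i)|^2+2G(0)\ll\frac xq\sum_{1\leq i<i'\leq3}\frac1{\|q\rho_i\|\|q\rho_{i'}\|}. \]
There are at most $q$ classes, so by symmetry these terms contribute
\[ \ll xL^\epsilon\sum_{\substack{\rho_1,\rho_2,\rho_3\in\mathcal F\\ \rho_1+\rho_2+\rho_3=0}}\frac1{r_1r_2r_3\|q\rho_1\|\|q\rho_2\|}. \]
Taking $q\rho_1,q\rho_2,q\rho_3$ as new variables and applying \eqref{fractions}, this is $\ll x(LR)^\epsilon$. Since $R$ is a fixed power of $L$, this proves \eqref{model}, and with it Lemma \ref{off} and the theorem. \qed

\end{document}
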